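\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMb}{\overline{\mathcal{M}}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Complete families of space curves]
{Complete families of smooth space curves and Frobenius-stable flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

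\begin{abstract}
In every positive characteristic, there are complete families of smooth space curves that vary in moduli. Over any algebraically closed field, there are non-trivial complete families of non-degenerate smooth space curves of every genus $g\geq 2$, and there are such families that are not pulled back from a base of genus $\leq 1$.
\end{abstract}
\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$. By a \textit{complete family of smooth space curves}, we mean a closed subscheme $\mathcal{C}\subset\PP^3\times B$, where $B$ is a smooth connected projective curve, such that $\mathcal{C}\to B$ is smooth with connected one-dimensional fibers. We call it \textit{non-trivial} if the subvariety $\mathcal{C}_b\subset\PP^3$ varies with $b$, and \textit{non-isotrivial} if the isomorphism class of the curve $\mathcal{C}_b$ does. A space curve is \textit{non-degenerate} if it lies in no plane.

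Chang and Ran \cite{CR1,CR2} found strong restrictions on complete families of non-degenerate smooth space curves. Nothing is gained by allowing bases of higher dimension, and the members of a non-trivial family have genus at least~$2$ \cite[Theorems 1 and 3]{CR2}; see \cite{Tseng} for further bounds on families of immersed curves. Whether non-trivial families exist was asked in \cite[p.~57]{HM}, and answered by Benoist \cite[Theorem 0.1]{Benoist}. He constructed them over every elliptic curve. When $k$ has characteristic $p\equiv\pm1\bmod 8$, he also obtained a family that is not pulled back from a base of genus $\leq 1$. All his examples consist of curves of genus $2$ and degree $5$, and are isotrivial. He left two problems open: to remove the assumption on the characteristic, and to find non-isotrivial families.

Our main result settles the second problem in every positive characteristic.

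\begin{thm}\label{main}
Let $k$ have characteristic $p>0$. Then there exist non-isotrivial complete families of smooth space curves over $k$. More precisely, given finitely many smooth non-hyperelliptic curves of genus $4$ over $\overline{\FF}_p$, there is a non-isotrivial complete family of canonical curves of genus $4$ in $\PP^3$ such that each of the given curves is isomorphic to one of its fibers.
\end{thm}

No prime is excluded. The members of these families are complete intersections of a quadric and a cubic, so the theorem also bears on the existence problem for complete families of smooth complete intersections studied in \cite{BenoistCI}.

Our second result holds over any $k$, for instance over $\mathbb{C}$. It extends the first part of Benoist's theorem to all genera, and frees the second part from its hypothesis.

\begin{thm}\label{main2}
Let $k$ have arbitrary characteristic.
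\begin{enumerate}[(i)]
\item For every $g\geq 2$ and every elliptic curve $E$, there is a non-trivial complete family over $E$ of non-degenerate smooth space curves of genus $g$ and degree $2g+1$.
\item There is a complete family of non-degenerate smooth space curves that is not the pull-back of a family over a curve of genus $\leq 1$.
\end{enumerate}
\end{thm}

By the theorem of Chang and Ran, the range $g\geq 2$ in (i) is optimal. Since $M_2$ is affine \cite{Igusa}, the only genus smaller than $4$ that could occur in Theorem \ref{main} is $3$; we do not know whether it does. We have not been able to decide whether non-isotrivial families exist in characteristic $0$ (see Remark \ref{char0}).

\vspace{1em}

Theorem \ref{main2} is proved in section \ref{sec1} by explicit constructions. For (i), we move a curve by the automorphisms of an elliptic quartic scroll, which do not extend to $\PP^3$. For (ii), we find a curve in a Jacobian surface on which a Picard bundle has finite projective monodromy.

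Section \ref{sec2} contains the proof of Theorem \ref{main}. Following the strategy of \cite{Benoist}, we look for a complete curve of non-hyperelliptic curves of genus $4$ on which the Hodge bundle is strongly semistable. This property is not open in families, so general position arguments do not give it over $\overline{\FF}_p$. We obtain it from a flag whose graded pieces have exactly the same degree. The flags we use are those preserved by the Hasse--Witt map. They form a variety of dimension $9$, related to the flag strata of Ekedahl and van der Geer \cite{EvdG}, on which inseparable isogenies provide semiample classes in every characteristic. Such isogenies were used by R\"ossler \cite{Rossler} and Yuan \cite{Yuan} to study the positivity of Hodge bundles. Cutting with these classes gives a surface that contains the required curve. One computation of intersection numbers is needed, and is carried out in section \ref{sec3}.

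\section{Constructing isotrivial families}\label{sec1}

\subsection{Trivializing projective bundles}
The following criterion is taken from \cite[Propositions 1.5 and 1.9]{Benoist}.

\begin{lem}\label{emb}
Let $\pi:\mathcal{C}\to B$ be a smooth projective family of curves over a smooth projective curve. Let $\mathcal{L}$ be a line bundle on $\mathcal{C}$ that is very ample with $h^0=4$ on each fiber, and set $\mathcal{E}:=\pi_*\mathcal{L}$. Assume one of the following:
\begin{enumerate}[(i)]
\item $\mathcal{E}$ becomes a direct sum of isomorphic line bundles on a finite cover of $B$;
\item $k=\overline{\FF}_p$, and $\mathcal{E}$ is a successive extension of line bundles of the same degree.
\end{enumerate}
Then, after a finite base change, the embeddings of the fibers by $\mathcal{L}$ form a complete family of non-degenerate smooth space curves.
\end{lem}

\begin{proof}
The family embeds in $\PP(\mathcal{E})$, which in case (i) becomes a trivial projective bundle. In case (ii), all the Frobenius pull-backs of $\mathcal{E}$ are semistable. After a finite base change and a twist, $\mathcal{E}$ has degree $0$. A strongly semistable bundle of degree $0$ on a curve over $\overline{\FF}_p$ is trivialized by a finite cover \cite[Satz 1.9]{LS}, so (i) holds.
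\end{proof}

\subsection{Curves on an elliptic quartic scroll}

\begin{proof}[Proof of Theorem \ref{main2} (i)]
Choose line bundles $M$, $N$, $\epsilon$ on $E$ of degrees $1$, $2$, $0$, with $\epsilon$ of finite order $n>g$. Let $S:=\PP(N\oplus (N\otimes\epsilon))$, with fiber coordinates $T_0\in H^0(S,\cO(1)\otimes N^{-1})$ and $T_1\in H^0(S,\cO(1)\otimes N^{-1}\otimes\epsilon^{-1})$. Bases $u_0,u_1$ of $H^0(E,N)$ and $v_0,v_1$ of $H^0(E,N\otimes\epsilon)$ define a morphism
$$\nu:=[u_0T_0:u_1T_0:v_0T_1:v_1T_1]:S\to\PP^3.$$
The sections $\{T_0=0\}$ and $\{T_1=0\}$ are the scheme-theoretic preimages of two skew lines $\ell_0$ and $\ell_1$. The pencils $|N|$ and $|N\otimes\epsilon|$ have no common member, so they embed $E$ in $\PP^1\times\PP^1$. The open set $\{T_0T_1\neq0\}$ is the restriction to $E$ of the $\mathbb{G}_m$-torsor $\PP^3\setminus(\ell_0\cup\ell_1)\to\PP^1\times\PP^1$, hence is embedded by $\nu$. It follows that \emph{$\nu$ embeds every curve that meets each of the two sections in a single reduced point}.

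For $0\leq i\leq g$, let $a_i$ be a non-zero section of $M\otimes\epsilon^{i}$. The zeros $z_i$ of these sections are distinct. For $c\in k$, let $C\subset S$ be the curve
\begin{equation}\label{trinomial}
a_0T_0^g+c\,a_1T_0^{g-1}T_1+a_gT_1^g=0.
\end{equation}
It meets each section in a single reduced point, at which it is therefore smooth. If $g$ is invertible in $k$, then $C$ is smooth for $c=0$. Otherwise, take $c\neq 0$ and set $T=T_1/T_0$ in local trivializations. Differentiating in $T$ shows that a singular point lies over $z_1$, at a root $T_*\neq 0$ of $a_0(z_1)+a_g(z_1)T^g$. There, the derivative along $E$ is $a_0'+a_g'T_*^g+c\,a_1'T_*$, which is non-zero for general $c$. So we may assume that $C$ is smooth.

Let $\sigma$ be the numerical class of the two sections and $f$ that of a fiber. Then $\sigma^2=0$, $K_S\equiv-2\sigma$, $\cO(1)\equiv\sigma+2f$ and $C\equiv g\sigma+f$. The last class is ample \cite[V, Proposition 2.20]{Hartshorne}. Thus $C$ is connected, of genus $g$ and degree $2g+1$. No smooth plane curve has these invariants.

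Define $m:E\times E\to E$ by $m(z,b)=z+nb$. As $\epsilon$ has order $n$, we have $m^*\epsilon\simeq p_1^*\epsilon$. Hence $m^*a_i$ is a section of $m^*M\otimes p_1^*\epsilon^i$, and replacing $a_i$ by $m^*a_i$ in (\ref{trinomial}) defines a divisor $\mathcal{C}\subset S\times E$. Each fiber $\mathcal{C}_b$ is the image of $C$ under an automorphism of $S$ that preserves both sections. So $\nu$ turns $\mathcal{C}$ into a complete family of smooth space curves. It is non-trivial, because the point $\mathcal{C}_b\cap\ell_1$ is the image of $z_0-nb$ under the double cover $E\to\ell_1$.
\end{proof}

\subsection{A base of higher genus}\label{highergenus}
In this paragraph, the characteristic is not $2$ or $3$. Let $\zeta$ be a primitive cube root of unity, and $\delta:=\zeta-\zeta^2=2\zeta+1$. For sections $\sigma_i$ of line bundles $L_i$ with no common zero, $\Syz(\sigma_i)$ denotes the kernel of $\bigoplus_i L_i^{-1}\to\cO$.

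Let $C\subset\PP(2,2,3,3)$ be the curve
$$U^2=X^3-Y^3,\qquad V^2=X^3+Y^3.$$
It is the genus $2$ curve $Z^2=X^6-Y^6$, with $Z=UV$. Here $X,Y$ are sections of the canonical bundle $\omega$, and $U,V$ are sections of a line bundle $\theta$ of degree $3$. Let $B$ be a second copy of $C$, with coordinates $x,y,u,v$. To $b=(x,y,u,v)\in B$, attach the points
$$q_1=(\zeta x,y,u,v),\qquad q_2=(\zeta^2x,y,u,-v)$$
of $C$. They are distinct: the function $U/V$ separates them if $uv\neq0$, and $X/Y$ does if $uv=0$. Set $\mathcal{L}:=p_1^*(\omega^2\otimes\theta)(-q_1-q_2)$ on $C\times B$. On each fiber it has degree $5$, so it is very ample with $h^0=4$.

\begin{prop}\label{finite}
The bundle $\mathcal{E}:=p_{2*}\mathcal{L}$ is isomorphic to $\Syz(x,y,u)\oplus\Syz(x,y,v)$. It becomes a direct sum of isomorphic line bundles on a finite cover of $B$.
\end{prop}

\begin{proof}
The sections of $\omega^2\otimes\theta$ are the $PU+QV$, with $P,Q$ quadratic forms in $X,Y$. So $\mathcal{E}$ is the kernel of a surjection $\cO_B^{\oplus6}\to(\omega^2\otimes\theta)^{\oplus2}$. It has degree $-14$, and its equations are
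\begin{equation}\label{eqE}
uP(\zeta x,y)+vQ(\zeta x,y)=0,\qquad uP(\zeta^2x,y)-vQ(\zeta^2x,y)=0.
\end{equation}
Identify $\Syz(x,y,v)$ with the bundle of triples $(r,s,w)$ such that $\delta(rx-sy)+2wv=0$. To such a triple, associate
$$P=ry\,X^2+\tfrac12(rx+sy)\,XY+sx\,Y^2,\qquad Q=wu\,XY.$$
Then $P(\zeta x,y)=-\zeta xywv$ and $P(\zeta^2x,y)=\zeta^2xywv$, so that (\ref{eqE}) holds. This defines a map $\Syz(x,y,v)\to\mathcal{E}$. Exchanging $(P,u)$ and $(Q,v)$ gives a map $\Syz(x,y,u)\to\mathcal{E}$. The coefficients of $X^2$ and $Y^2$ show that the sum of these two maps is injective where $xyuv\neq0$. As both syzygy bundles have degree $-7$, it is an isomorphism.

Write $v^2=l_1l_2l_3$ with $l_i$ linear in $x,y$. The equations $\xi_i^2=l_i$ define a cover $\Gamma\to\PP^1$ of degree $4$, where $\Gamma$ is a smooth conic with a diagonal equation in $\xi_1,\xi_2,\xi_3$. Identify $\Gamma$ with $\PP^1$, so that the $\xi_i$ form a basis of $H^0(\Gamma,\cO(2))$. The bundle $\mathcal{G}:=\Syz(\xi_1^2,\xi_2^2,\xi_1\xi_2\xi_3)$ has degree $-14$. Moreover $H^0(\Gamma,\mathcal{G}(6))=0$, because $\xi_1^2$ and $\xi_2^2$ are coprime binary quartics and the monomial $\xi_1\xi_2\xi_3$ is not in the ideal $(\xi_1^2,\xi_2^2,\xi_3^2)$. Thus $\mathcal{G}\simeq\cO(-7)^{\oplus2}$.

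Let $B'\to B$ be a finite cover such that $[x:y]$ lifts to $h:B'\to\Gamma$. On $B'$, the sections $v$ and $\xi_1\xi_2\xi_3$ have the same divisor. Hence $\Syz(x,y,v)$ pulls back to $h^*\mathcal{G}\simeq\mathcal{N}^{\oplus2}$, where $\mathcal{N}^4$ is the pull-back of $\omega^{-7}$. The same holds for $\Syz(x,y,u)$. On a common cover, the two line bundles obtained differ by a $4$-torsion line bundle, which a further cover trivializes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (ii)]
A smooth family of curves of genus $\geq2$ over a projective curve of genus $\leq 1$ is isotrivial \cite[Th\'eor\`eme 4]{Szpiro}. So in positive characteristic the statement follows from Theorem \ref{main}, which is proved below independently.

In characteristic $0$, Proposition \ref{finite} and Lemma \ref{emb} give a complete family $C\times B'\subset\PP^3\times B'$. Let $\rho$ be the automorphism $X\mapsto\zeta X$ of $C$. The quotient of $C$ by $\rho$ is rational, with coordinate $U/V$. Hence $1+\rho+\rho^2=0$ on the Jacobian, and $(\rho-\rho^2)^2=-3$. Up to translation, the image of the map $B'\to\Pic^5(C)$ defined by $\mathcal{L}$ is the image of $C$ under the isogeny $\rho^2-\rho$. It is therefore not contained in a translate of an elliptic curve.

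Suppose that our family is pulled back from a curve $B_0$ of genus $\leq1$, which we may take to be smooth. The scheme of isomorphisms between $C$ and the fibers over $B_0$ is finite and unramified over $B_0$, and $B'$ maps to it. The image of $B'$ is a point or an \'etale cover of $B_0$, and $B'\to\Pic^5(C)$ factors through it. This is a contradiction.
\end{proof}

\section{Frobenius-stable flags}\label{sec2}

From now on, $k=\overline{\FF}_p$. Divisor classes have rational coefficients.

Let $\cM\subset\cMb$ be the stacks of smooth and of stable curves of genus $4$, which have dimension $9$. Let $M\subset\overline{M}$ be their coarse spaces. With $\pi$ the universal curve, set $\cV:=R^1\pi_*\cO$ and $\lambda:=-c_1(\cV)$. The bundle $\cV$ is dual to the Hodge bundle, and carries the Hasse--Witt map $\Phi:F^*\cV\to\cV$. The corank of $\Phi$ is the \textit{$a$-number}, and its stable rank is the \textit{$p$-rank}. A curve is \textit{ordinary} if $\Phi$ is bijective. We use the following known results.

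\begin{enumerate}[(A)]
\item If $J$ is a semi-abelian scheme with abelian generic fiber over a normal projective variety, then $\det(\Lie J)^{-1}$ is semiample (\cite[IX, 2.1]{MB}, \cite[V, 2.1]{FC}).
\item $\Pic(\cM)\otimes\QQ$ is spanned by $\lambda$ \cite{Moriwaki}.
\item The locus of curves of $p$-rank $0$ in $\cMb$ has dimension $5$ \cite[Theorem 2.3]{FvdG}.
\item On every component of the $p$-rank $f$ stratum of $\cM$, the monodromy group of $H^1_{\text{\'et}}(C,\FF_p)$ is $\GL_f(\FF_p)$ \cite[\S4]{AP}. We need this for $f=3$ and $f=4$.
\end{enumerate}

The semiample class $\lambda$ defines a birational morphism $\overline{M}\to M^*$ onto the normal Satake compactification. By the Torelli theorem, $M$ is open in $M^*$, with preimage $M$. Its complement is the union of the images of $\Delta_0,\Delta_1,\Delta_2$, which have dimensions $6,7,6$. A power of $\det\Phi$ descends to $M^*$. It vanishes identically on none of these images, as the general curve of any genus is ordinary. Let $M^\circ\subset M$ be the non-hyperelliptic locus. Then $M^*\setminus M^\circ$ has dimension $7$.

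\subsection{The Hasse--Witt map}
The first lemma is an instance of the classical deformation theory of the Hasse--Witt matrix; compare \cite{Katz,Koblitz}.

\begin{lem}\label{deform}
\begin{enumerate}[(i)]
\item For $\alpha\geq1$, the locus $\{a\geq\alpha\}$ has codimension at least $2\alpha-1$ in $\cMb$.
\item Trivialize $\cV$ on an \'etale chart $W$ of $\cM$, and view $\Phi$ as a matrix. The map $(w,\gamma)\mapsto\gamma^{-1}\Phi(w)\gamma^{(p)}$ from $W\times\GL_4$ to the space of $4\times4$ matrices is smooth wherever $a\leq1$. In particular, $\{\det\Phi=0\}\subset\cM$ is smooth wherever $a=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a versal deformation of a smooth curve $C$ of any positive genus. The conjugate filtration embeds $F^*\cV$, with its canonical connection, horizontally in $H^1_{\mathrm{dR}}$, and $\Phi$ is induced by the projection $H^1_{\mathrm{dR}}\to\cV$ \cite[\S2.3]{Katz}. This identifies the kernel $K$ of $\Phi$ at $C$ with the kernel of the Cartier operator on $H^0(C,\omega_C)$. The image of $\Phi$ is $K^\perp$. Extend $\eta\in K$ once to a horizontal section of $F^*\cV$, and once to a section of the Hodge bundle. Applying the Gauss--Manin connection to the difference shows that the derivative of the matrix $\Phi$ along $\xi\in H^1(C,T_C)$ satisfies
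\begin{equation}\label{derivative}
(d_\xi\Phi)(\eta)=\pm\,\xi\cup\eta\in H^1(C,\cO_C)\qquad\text{for }\eta\in K.
\end{equation}

If $\xi$ is tangent to the locus where the corank is constant, then $\xi\cup K\subset K^\perp$. So $\xi$ annihilates the span of $K\cdot K$ in $H^0(C,\omega_C^2)$. This span has dimension at least $2\dim K-1$, as one sees from the orders of vanishing at a point. This proves the bound in (i) for smooth curves of any genus. The $a$-number of a stable curve with $\nu$ nodes is the sum of those of the components of its normalization, of which there are at most $\nu+1$. On the corresponding stratum, we thus get a locus of codimension at least $\nu+2\alpha-(\nu+1)$ in $\cMb$. This proves (i).

For (ii), we may take $\gamma=1$. The derivatives in $\gamma$ give all the matrices that vanish on $K$. If $K=k\eta$ with $\eta\neq0$, the map $\xi\mapsto\xi\cup\eta$ is onto, since its transpose is multiplication by $\eta$. We conclude by (\ref{derivative}).
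\end{proof}

\begin{lem}\label{irred}
The non-ordinary locus of $\cM$ is an irreducible divisor.
\end{lem}

\begin{proof}
Since $M^*$ is normal and its boundary has codimension $2$, sections of multiples of $\lambda$ extend from $M$ to $M^*$. As $\lambda$ is ample, $\det\Phi$ vanishes somewhere on $\cM$. By (B), the closure in $M^*$ of each component of its zero locus supports an ample Cartier divisor. Two such closures would meet along a subvariety of dimension $7$. It would meet $M$, because the non-ordinary part of the boundary has dimension $\leq6$. So $\{\det\Phi=0\}$ would be singular along a substack of dimension $7$ of $\cM$. By Lemma \ref{deform}, its singular locus lies in $\{a\geq2\}$, which has dimension $\leq6$.
\end{proof}

\subsection{The space of stable flags}
Let $\mathcal{F}\to\cMb$ be the bundle of complete flags $\cV_1\subset\cV_2\subset\cV_3\subset\cV_4=\cV$. It is smooth of dimension $15$. Set
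$$x_i:=-c_1(\cV_i/\cV_{i-1}),\qquad\text{so that}\quad\lambda=x_1+x_2+x_3+x_4.$$
Let $\cI\subset\mathcal{F}$ be defined by the conditions $\Phi(F^*\cV_i)\subset\cV_i$. It is the zero locus of a section of a bundle of rank $6$, with Chern roots $px_i-x_j$ for $i<j$. On $\cI$, the map induced by $\Phi$ on $\cV_i/\cV_{i-1}$ is a section $h_i$ of a line bundle of class $(p-1)x_i$, and $h_1h_2h_3h_4=\det\Phi$.

\begin{prop}\label{flags}
\begin{enumerate}[(i)]
\item The map $\cI\to\cMb$ has finite fibers over $\{a\leq1\}$, and the preimage of $\{2\leq a\leq3\}$ has dimension $\leq7$.
\item $\cI$ is irreducible of dimension $9$ and maps onto $\cMb$. Its class in $\mathcal{F}$ is $\prod_{i<j}(px_i-x_j)$.
\item $\cI$ is smooth over the open subset $\{a\leq1\}$ of $\cM$. The part of $\{h_i=0\}$ lying over the $p$-rank $3$ stratum of $\cM$ is irreducible of dimension $8$.
\end{enumerate}
\end{prop}

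\begin{proof}
At a point of $\cMb$, view $\Phi$ as a $p$-linear endomorphism, and decompose $\cV$ into a bijective and a nilpotent part. A stable flag interleaves stable flags of the two parts. The stable flags of the bijective part are the flags of the $\FF_p$-space $\ker(\Phi-1)=H^1_{\text{\'et}}(C,\FF_p)$. For the nilpotent part, set $\kappa_j:=\dim(\ker\Phi\cap\Ima\Phi^{j-1})$. The $\kappa_j$ are non-increasing, $\kappa_1=a$, and their sum is $4$ minus the $p$-rank. The first line of a stable flag lies in $\ker\Phi$. If it lies in $\Ima\Phi^{j-1}$ but not in $\Ima\Phi^j$, it depends on $\kappa_j-1$ parameters, and dividing by it lowers $\kappa_j$ by one and leaves the others unchanged. By induction, the fiber has dimension at most $\sum_j\binom{\kappa_j}{2}$.

This bound is $0$ if $a\leq1$. Combined with Lemma \ref{deform} (i) and (C), it bounds the dimensions of the preimages of the other strata as follows:
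$$\begin{array}{c|cccc}
 & a=2,\ \kappa_2\leq1 & \kappa_1=\kappa_2=2 & a=3 & a=4\\ \hline
\text{base}+\text{fiber} & 6+1 & 5+2 & 4+3 & 2+6
\end{array}$$
This proves (i), and shows that the preimage of any proper closed subset of $\cMb$ has dimension $\leq8$. Every component of $\cI$ has dimension $\geq9$, hence dominates $\cMb$. By (D) with $f=4$ there is exactly one. It has the expected dimension, and (ii) follows.

The smoothness in (iii) follows from Lemma \ref{deform} (ii), by taking the preimage of the upper triangular matrices. Over a curve of $p$-rank $3$, a stable flag with $h_i=0$ amounts to a flag in $H^1_{\text{\'et}}(C,\FF_p)\simeq\FF_p^3$, with the line $\ker\Phi$ inserted at step $i$. The irreducibility thus results from Lemma \ref{irred} and from (D) with $f=3$.
\end{proof}

\subsection{A compactification with small boundary}
Let $I$ be the normalization of the coarse space of $\cI_{\mathrm{red}}$. It is a projective variety. For $r=1,2,3$, set
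$$\lambda_r:=\lambda+(p-1)(x_1+\dots+x_r).$$
(These are divisor classes, not the Chern classes of the Hodge bundle.)

\begin{lem}\label{semiample}
The classes $\lambda_1,\lambda_2,\lambda_3$ are semiample on $I$.
\end{lem}

\begin{proof}
Taking norms, it is enough to check this on a normal projective variety that is finite and surjective over $\cI$. On it, let $J$ be the semi-abelian scheme $\Pic^0$ of the universal curve. Its Lie algebra is $\cV$, with $p$-th power operation $\Phi$. The subbundle $\cV_r$ is a $p$-Lie subalgebra, so it is the Lie algebra of a finite flat subgroup scheme $G_r\subset J$ of height one. The quotient $J_r:=J/G_r$ is semi-abelian, and the factorization $J\to J_r\to J^{(p)}$ of Frobenius gives an exact sequence
$$0\to\cV/\cV_r\to\Lie J_r\to F^*\cV_r\to0.$$
Hence $\lambda_r=-c_1(\Lie J_r)$, and (A) applies.
\end{proof}

Let $I\to I^*$ be the morphism with connected fibers onto a normal projective variety defined by $A:=\lambda+\lambda_1+\lambda_2+\lambda_3$. It is birational because $\lambda$ is big. The four semiample summands of $A$ have degree $0$ on contracted curves, so they descend to semiample classes on $I^*$. In particular, we get a surjection $I^*\to M^*$. The $x_i$ are linear combinations of these four classes. So they descend too, as do powers of the $h_i$. Let $Z\subset I^*$ be the preimage of $M^*\setminus M^\circ$.

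\begin{prop}\label{small}
\begin{enumerate}[(i)]
\item $Z$ has codimension at least $2$ in $I^*$.
\item Each $x_i$ is a positive multiple of the class of a prime divisor $D_i\subset I^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D\subset I$ be a prime divisor that is not contracted in $I^*$. We claim that $D$ dominates a divisor of $\overline{M}$ that meets $M$.

Suppose that $a=4$ along $D$. There are only finitely many principally polarized abelian fourfolds with $a=4$: they are powers of a supersingular elliptic curve \cite[Theorem 2]{Oort}, and an abelian variety has finitely many principal polarizations up to automorphism \cite{NN}. So the Jacobian, and with it $\cV$, is constant on a finite cover of $D$. There the $x_i$ are pulled back from a flag variety of dimension $6$. Hence $A^8\cdot D=0$, and $D$ is contracted, contrary to our assumption.

By Proposition \ref{flags} (i), we thus have $a\leq1$ at the generic point of $D$, and the image of $D$ in $\overline{M}$ is a divisor. Suppose that it is a boundary divisor. Then a general point of $D$ lies on a complete curve in $D$ that maps to an ordinary point of $M^*$. No $h_i$ vanishes on this curve, so all the $x_i$ have degree $0$ on it. Again $D$ is contracted. The claim follows, and it implies (i) because the hyperelliptic locus has dimension $7$.

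If moreover $h_i$ vanishes on $D$, then $D$ dominates the $p$-rank $3$ stratum of $M$. By Proposition \ref{flags} (iii), normalization has no effect there, and there is exactly one such $D$. It is not contracted, since its image in $M^*$ is a divisor. This proves (ii).
\end{proof}

\subsection{Curves of genus $4$ and degree $6$}
Consider the classes
\begin{align*}
z_1&:=49x_1-29x_2-13x_3-7x_4, & z_2&:=x_2-x_4,\\
z_4&:=10x_4-5x_1-3x_2-2x_3, & z_3&:=x_3-x_4.
\end{align*}
Up to a positive factor, $z_i$ is $x_i$ minus a convex combination of the other $x_j$. The next statement is proved in section \ref{sec3}.

\begin{prop}\label{numbers}
For every prime $p$ and all $i\neq j$, one has $\lambda\,\lambda_1^2\lambda_2^2\lambda_3^2\cdot z_i\,x_j>0$ on $I^*$.
\end{prop}

\begin{prop}\label{balanced}
Every finite subset $\Sigma\subset I^*\setminus Z$ lies on a complete irreducible curve in $I^*\setminus Z$ on which $x_1,x_2,x_3,x_4$ have the same positive degree.
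\end{prop}

\begin{proof}
Add a small positive multiple of $A$ to each of the seven semiample factors of $\lambda\lambda_1^2\lambda_2^2\lambda_3^2$. They become ample, and the inequalities of Proposition \ref{numbers} persist. Intersect general divisors through $\Sigma$ in large multiples of these seven classes. These linear systems embed $I^*\setminus\Sigma$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou} and Proposition \ref{small}, we get an irreducible surface $S\supset\Sigma$ such that $S\cap Z$ is finite and each $S\cap D_i$ is an irreducible curve. On $S$, we have
\begin{equation}\label{ineq}
z_i\cdot x_j>0\qquad\text{for } i\neq j.
\end{equation}

Among the classes $H=\sum_j\rho_jx_j$ on $S$ with real $\rho_j\geq0$ and $\sum_j\rho_j=1$, choose one that maximizes $H^2$. Set $m_i:=H\cdot x_i$. If $\rho_i>0$, maximality gives $m_i=\max_jm_j$. If $\rho_i=0$, then $z_i\cdot H>0$ by (\ref{ineq}), so that $m_i>\min_jm_j$. The minimum is therefore attained at an index with $\rho_i>0$. Hence all the $m_i$ are equal to one number $m$, and no $\rho_i$ vanishes. The conditions $m_1=\dots=m_4$ are linear with rational coefficients, so we may replace the $\rho_i$ by positive rational numbers that still satisfy them.

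We claim that $H$ is ample. It is effective and non-zero, so $A\cdot H>0$. As $A$ is a positive combination of the $x_i$, we get $m>0$. Thus $H^2>0$, and $H$ has positive degree on each of the irreducible curves $S\cap D_i$. On any other irreducible curve of $S$, the $x_i$ have non-negative degrees, which are not all zero because $A$ is ample. The claim follows from the Nakai--Moishezon criterion.

A general member through $\Sigma$ of a large multiple of $H$ is irreducible and avoids the finite set $S\cap Z$. It is the required curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By extension of scalars, we may assume that $k=\overline{\FF}_p$. Choose $\Sigma\subset I^*\setminus Z$ mapping onto the given points of $M^\circ$, and apply Proposition~\ref{balanced}. A smooth finite cover $B$ of the resulting curve lifts to $\cI$. We obtain a stable curve $\pi:\mathcal{C}\to B$ whose fibers include the given curves. All the fibers are smooth and non-hyperelliptic, because $B$ maps into $M^\circ$.

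The Hodge bundle $\pi_*\omega_{\mathcal{C}/B}=\cV^\vee$ is a successive extension of line bundles of classes $x_i$, which have the same degree. Lemma \ref{emb} (ii), applied to $\mathcal{L}=\omega_{\mathcal{C}/B}$, gives a complete family of canonical curves in $\PP^3$ over a finite cover of $B$. It is not isotrivial, since $\lambda$ has positive degree on $B$.
\end{proof}

\begin{rem}\label{char0}
Over $\mathbb{C}$, a flag whose graded pieces have equal degrees would not be enough. These line bundles would have to differ by torsion, and the extensions would have to split. Over $\overline{\FF}_p$, both conditions hold automatically after a finite base change. We do not know how to achieve them in characteristic $0$.
\end{rem}

\section{Computing intersection numbers}\label{sec3}

It remains to prove Proposition \ref{numbers}. Set $t:=1/p$.

\subsection{Reduction to a polynomial expansion}
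Regard the $x_i$ as indeterminates, with $\lambda=\sum_ix_i$. For a polynomial $f$ of degree $16$, define
$$[f]:=\sum_{w\in\mathfrak{S}_4}\operatorname{sgn}(w)\cdot\big(\text{coefficient of }x_{w(1)}^7x_{w(2)}^5x_{w(3)}^3x_{w(4)}\text{ in }f\big).$$

\begin{lem}\label{formula}
There is a constant $c>0$ such that, for every polynomial $f$ of degree $9$,
$$\int_{I^*}f(x_1,\dots,x_4)=c\,\Big[\lambda f\prod_{i<j}(x_i-tx_j)\Big].$$
\end{lem}

\begin{proof}
By Proposition \ref{flags} (ii), it suffices to show that the linear forms $f\mapsto\int_{\mathcal{F}}f$ and $f\mapsto[\lambda f]$ on polynomials of degree $15$ are positively proportional. Both are alternating under $\mathfrak{S}_4$.

Both also vanish on the ideal generated by the elementary symmetric functions of $x_1^2,\dots,x_4^2$. For the first, this is Mumford's relation $c(\cV)c(\cV^\vee)=1$ \cite[\S5]{Mumford}; it holds numerically in characteristic $p$ because $\cMb$ is smooth and proper over $\mathbb{Z}$. For the second, note that $[\,\cdot\,]$ factors through the projection onto the polynomials that are alternating and odd in each variable. This projection commutes with multiplication by symmetric functions of the $x_i^2$, and it vanishes in degrees less than $16$.

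The quotient of the ring of symmetric polynomials by these relations has Hilbert series $\prod_{i=1}^4(1+T^i)$, so it has dimension $1$ in degree $9$. Since alternating polynomials form a free module over symmetric polynomials on one generator of degree $6$, our two forms are proportional. On $\lambda^9x_1^3x_2^2x_3$, they take the positive values $\int_{\cMb}\lambda^9$ and $768$, the number of standard tableaux of shape $(4,3,2,1)$.
\end{proof}

So the numbers $\lambda\lambda_1^2\lambda_2^2\lambda_3^2\cdot x_ix_j$ are, up to a common positive factor, the values at $t=1/p$ of the polynomials
\begin{equation}\label{defG}
G_{ij}(t):=\frac12\Big[x_ix_j\,\lambda^2\prod_{r=1}^3\Big(\sum_{l\leq r}x_l+t\sum_{l>r}x_l\Big)^2\prod_{l<m}(x_l-tx_m)\Big].
\end{equation}
Reversing the order of the variables shows that $G_{5-i,5-j}(t)=t^{12}G_{ij}(1/t)$. It thus suffices to expand six of them. Their coefficients are:
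$${\small\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|rrrrrrrrrrrrr}
 &1&t&t^2&t^3&t^4&t^5&t^6&t^7&t^8&t^9&t^{10}&t^{11}&t^{12}\\ \hline
G_{11}&3&33&-4&70&-53&68&-62&30&-45&-5&-22&-4&-9\\
G_{12}&9&46&34&134&48&144&70&100&75&42&40&14&12\\
G_{13}&10&31&40&83&102&82&146&50&116&31&54&11&12\\
G_{14}&9&20&52&40&135&36&184&36&135&40&52&20&9\\
G_{22}&6&-8&2&1&30&-22&62&-76&68&-66&24&-21&0\\
G_{23}&14&20&58&32&130&44&172&44&130&32&58&20&14
\end{array}}$$

\begin{rem}
The expansion of (\ref{defG}) can be done by hand as follows. Set $s=x_1+x_2$, $q=x_1x_2$, $r=x_3+x_4$, $q'=x_3x_4$, and
$$R:=\prod_{l\leq2<m}(x_l-tx_m)=q^2-t\,sqr+t^2(s^2q'+qr^2-2qq')-t^3srq'+t^4q'^2.$$
Let $\Psi(f):=\frac12[x_1x_3\,\lambda^2(s+tr)^2Rf]$, and let $\partial$ be the product of the divided differences in $(x_1,x_2)$ and in $(x_3,x_4)$. Then
$$G_{ij}=\Psi\Big(\partial\big(x_ix_j(x_1-tx_2)(x_1+tx_2+tr)^2(x_3-tx_4)(s+x_3+tx_4)^2\big)\Big).$$
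Under $\Psi$, we may use the relations $2(q+q')=s^2+r^2$ and $q^2+q'^2=(s^2-2q)^2$. So only the following values of $\Psi$ are needed:
$${\small
\begin{array}{c|rrrrrrr}
 &1&t&t^2&t^3&t^4&t^5&t^6\\ \hline
r^6&12&14&20&0&-8&-14&0\\
sr^5&-2&-20&6&-48&6&-28&14\\
s^2r^4&-16&2&-8&0&20&-2&28\\
s^3r^3&6&24&6&48&6&24&6\\
s^4r^2&28&-2&20&0&-8&2&-16\\
s^5r&14&-28&6&-48&6&-20&-2\\
s^6&0&-14&-8&0&20&14&12\\
qr^4&-4&4&0&0&10&-4&14\\
qsr^3&3&8&3&14&5&6&5\\
qs^2r^2&10&0&6&0&0&0&-4\\
qs^3r&5&-8&1&-14&3&-6&-1\\
qs^4&0&-4&-4&0&6&4&2
\end{array}}$$
As checks on the result, Mumford's relation forces $\sum_iG_{ii}=0$, and symmetry forces $G_{ij}(1)=768$ for $i\neq j$.
\end{rem}

\subsection{Positivity}

\begin{proof}[Proof of Proposition \ref{numbers}]
Taking linear combinations of the $G_{ij}$, we find that the numbers $\lambda\lambda_1^2\lambda_2^2\lambda_3^2\cdot z_ix_j$ are positive multiples of $\sum_{n=0}^{12}c_np^{12-n}$, with the following coefficients $c_0,\dots,c_{12}$:
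$${\scriptsize\setlength{\arraycolsep}{2pt}
\begin{array}{c|rrrrrrrrrrrrr}
z_1x_2&1&2149&476&5904&-1020&6772&-1626&5958&-701&2975&230&818&336\\
z_1x_3&0&1114&-314&3703&-181&3030&870&452&1188&-360&700&-259&41\\
z_1x_4&0&507&616&550&2591&-1196&4306&-2962&3404&-2679&974&-748&13\\
z_2x_1&0&26&-18&94&-87&108&-114&64&-60&2&-12&-6&3\\
z_2x_3&2&6&18&-10&55&-56&102&-100&82&-102&24&-26&5\\
z_2x_4&21&15&76&36&161&20&208&14&155&13&44&-2&7\\
z_3x_1&1&11&-12&43&-33&46&-38&14&-19&-9&2&-9&3\\
z_3x_2&2&9&4&1&14&-6&26&-38&28&-51&18&-11&4\\
z_3x_4&21&18&62&47&120&70&132&76&101&64&38&13&6\\
z_4x_1&28&-165&358&-518&1267&-576&1648&-190&1118&237&402&156&75\\
z_4x_2&29&-136&248&-427&570&-242&580&460&181&754&12&263&12\\
z_4x_3&28&-33&-22&41&-286&610&-670&1102&-550&1087&-108&361&-24
\end{array}}$$
Evaluate these sums by Horner's rule: $u_0=c_0$ and $u_n=pu_{n-1}+c_n$. If all the $u_n$ are non-negative and $u_{12}>0$ for one value of $p$, the same holds for all larger values. This is the case at $p=2$ for the first nine rows, and at $p=7$ for the last three. For the last three rows and the remaining primes, the values of $u_6$ are:
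$$\begin{array}{c|rrr}
 &p=2&p=3&p=5\\ \hline
z_4x_1&3660&6652&111318\\
z_4x_2&432&1636&143370\\
z_4x_3&118&10304&320980
\end{array}$$
In each of these nine cases, $u_7,\dots,u_{12}$ are positive as well.
\end{proof}

\end{document}
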